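\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.08in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Set-up}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\Lam}{\Lambda}
\newcommand{\LL}{\mathcal L}
\newcommand{\rh}{\diamond}

\title{Entire hexagonal circle packings on the Riemann sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there are entire locally univalent hexagonal circle packings
on the Riemann sphere which are not M\"obius images of Doyle spirals. This
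answers a question of Bobenko and Hoffmann. Every such packing has three
monotone sequences of mean cross-ratios satisfying a summability condition,
and every triple of sequences with these properties occurs. We also prove
that subexponential growth of the cross-ratios along one family of lattice
lines forces a Doyle spiral, and that no positive exponential rate can be
allowed. The proof combines a logarithmic scale function, a resistance
estimate for its increments, and comparison with rectangular Schur
functions, followed by an extremal argument for supersolutions.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A locally univalent circle packing with hexagonal combinatorics is a
discrete model of a locally injective analytic function. Doyle spirals are
defined on the whole lattice and model the exponential function. It is
natural to ask which other packings are defined on the whole lattice. We
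consider this question on the Riemann sphere, in the M\"obius invariant
setting of He and Schramm~\cite{HS} and Bobenko and Hoffmann~\cite{BH}.

Put $e_1=1$, $e_2=e^{2\pi\mathrm i/3}$ and $e_3=e^{4\pi\mathrm i/3}$, with
indices taken modulo $3$. Let $\Lam=\ZZ e_1+\ZZ e_2$ be the triangular
lattice. An \emph{entire packing} is a family of closed round disks
$D_v\subset\Chat$, $v\in\Lam$, with two properties. Disks at adjacent
vertices meet in exactly one point. The six contact points on the oriented
circle $\partial D_v$ are distinct and have the same cyclic order as the
neighbors of $v$. The disks at these neighbors are the \emph{petals} at
$v$, and nonconsecutive petals may overlap. A Doyle spiral is a locally
univalent packing in $\CC$ whose logarithmic radius is an affine function
of $v$; the regular packing is included. We call its M\"obius images
\emph{Doyle packings}. Bobenko and Hoffmann~\cite[\S4]{BH} state as an open
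problem whether these are the only entire packings.

\paragraph{Previous work.}
Rodin and Sullivan~\cite{RS} proved that a univalent hexagonal packing in
the plane is regular. Doyle conjectured that a locally univalent one is a
spiral; see \cite[Open Question~14.9]{St}. Beardon, Dubejko and
Stephenson~\cite{BDS} proved this when any two disks coincide or have
disjoint interiors. Callahan and Rodin~\cite{CR} showed that hexagonal
immersions form regularly exhaustible surfaces. Hua and
Zhou~\cite[Theorem~1.6 and Corollary~1.7]{HZ} proved rigidity when the
ratios of adjacent radii are bounded below in one lattice direction, and in
particular when the petals at each vertex have disjoint interiors. These
results concern packings in $\CC$, where the Euclidean radii satisfy a
scalar equation with a maximum principle.

On the sphere the natural variables are cross-ratios. He and
Schramm~\cite{HS} found the equation which they satisfy. Bobenko and
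Hoffmann solved it explicitly for conformally symmetric packings, which
discretize quotients of Airy functions. They showed that the only entire
packings in this class are Doyle packings~\cite[Corollary~4.3]{BH}. For
orthogonal patterns on the square grid, Schramm~\cite{Sch} proved that the
entire patterns on the sphere form an infinite-dimensional family. His
argument uses the special structure of that grid. We know of no earlier
entire hexagonal packing other than the Doyle packings.

Related rigidity questions arise for vertex scaling. Wu, Gu and
Sun~\cite{WGS} study translated increments of the conformal factor on the
hexagonal lattice. Lin and Liu~\cite[Theorems~6.1 and~6.4]{LL} handle
scale factors which need not be bounded. They obtain a logarithmic bound
from a cutoff energy and the resistance of the lattice, and then apply a
comparison principle to a translated increment. Our rigidity argument
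bears some resemblance to theirs. Their first step uses disjoint disks,
which an immersed packing does not provide.

\paragraph{The main results.}
Let $vw$ be an edge with opposite vertices $a,b$. Apply a M\"obius
transformation which turns $D_v,D_w$ into half-planes bounding a strip of
width one. Then $D_a,D_b$ become disks inscribed in the strip. The
\emph{cross-ratio} $s_{vw}>0$ is the distance between their centers. It
equals $\sqrt3$ in the regular packing.

The lattice lines parallel to $e_i$ are $\ell_i(n)=ne_{i+1}+\ZZ e_i$,
$n\in\ZZ$. For $v=ne_{i+1}+ke_i$, let $s_i(n,k)$ be the cross-ratio of the
edge from $v$ to $v+e_i+e_{i+1}$. These edges join $\ell_i(n)$ to
$\ell_i(n+1)$. Their \emph{mean cross-ratio} is
\begin{equation}\label{eq:mean}
 t_i(n)=\lim_{m\to\infty}\Bigl(\,\prod_{k=0}^{m-1}s_i(n,k)\Bigr)^{1/m}
 \in[0,\infty],
\end{equation}
when the limit exists. Call a sequence $t:\ZZ\to[0,\infty]$
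\emph{admissible} if it is nonincreasing and, for some $n\in\ZZ$,
\begin{equation}\label{eq:admissible}
 \sum_{k\ge n}t(k)+\sum_{k<n}\frac1{t(k)}<\infty .
\end{equation}

\begin{theorem}\label{thm:intro-main}
Any three admissible sequences $t_1,t_2,t_3$ are the mean cross-ratios of
an entire packing, and this packing is not a Doyle packing. Conversely, let
an entire packing be given which is not a Doyle packing. After the
relabeling $v\mapsto-v$ if necessary, all its mean cross-ratios exist and
form three admissible sequences.
\end{theorem}

Thus the question of Bobenko and Hoffmann has a negative answer. Modulo
M\"obius transformations, entire packings carry infinitely many independent
real parameters. The second theorem locates the growth at which rigidity
fails.

\begin{theorem}\label{thm:growth}
Fix $i\in\{1,2,3\}$. An entire packing is a Doyle packing if it satisfies
either of the following conditions.
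\begin{enumerate}[label=(\roman*)]
\item On each lattice ray with direction $e_i$ or $-e_i$, the cross-ratios
$s_0,s_1,\dots$ of the successive edges satisfy
$\liminf_k k^{-1}\log s_k\le0$.
\item For each $v$, the disks $D_{v-e_i}$ and $D_{v+e_i}$ have disjoint
interiors.
\end{enumerate}
On the other hand, for every $\varepsilon>0$ there is an entire packing,
not a Doyle packing, with $\limsup_k k^{-1}\log s_k\le\varepsilon$ on every
lattice ray.
\end{theorem}

Condition (i) requires no uniformity over the rays. Condition (ii) extends
\cite[Corollary~1.7]{HZ} to the sphere, under a weaker hypothesis. We do
not assert that the three sequences determine the packing. The disks and
the interstices between them are allowed to contain $\infty$, and we make
no claim about Doyle's conjecture for packings in $\CC$.

\paragraph{The proof.}
We first express all cross-ratios through one logarithmic scale function
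$f$ on the vertices. With $\tau=e^f$, the packing condition becomes
\[
 \tau(v)^2=\sum_{i=1}^3\tau(v+e_i)\,\tau(v-e_i).
\]
This is Miwa's equation~\cite{Mi}, also called the cube
recurrence~\cite{CS}, for functions on $\ZZ^3$ invariant under the diagonal
translation. As an equation for $f$ it is convex and has a comparison
principle.

The rigidity argument, like that of \cite{LL}, involves
increments and lattice resistance. The
second increment of $f$ along $e_1$ satisfies an equation in divergence
form. If this increment decays exponentially on no ray, then only a
logarithmic range of levels contributes to the energy at a given scale.
This is loosely analogous to the logarithmic bound of \cite{LL}. Translated limits can
degenerate here, so we finish with an energy inequality and an anisotropic
logarithmic cutoff.

Every other packing therefore has rays on which $f$ has finite slope at
infinity. If one term of the equation is dropped, the remaining equation on
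a quadrant is solved by rectangular Schur functions with the parameters of
Edrei~\cite{Ed} and Thoma~\cite{Th}. Comparison with these solutions shows
that the rays point in three directions at angles $2\pi/3$, and gives
\eqref{eq:admissible}. For existence, a bounded factor turns each Schur
solution with small parameters into a supersolution of the full equation.
We glue three of them and maximize the slope at infinity over all
supersolutions. The maximizer is a solution. This last step is modeled on
the description of a principal eigenvalue by supersolutions~\cite{BNV}.

\paragraph{Organization.}
Section~\ref{sec:prelim} introduces the scale function and the classical
inputs. Section~\ref{sec:rigidity} proves lattice rigidity.
Section~\ref{sec:quadrant} constructs the quadrant models.
Section~\ref{sec:slopes} derives the necessary conditions on the mean
cross-ratios. Section~\ref{sec:existence} constructs solutions with
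prescribed asymptotics. Section~\ref{sec:main} proves the two theorems.

\section{Preliminaries}\label{sec:prelim}

\begin{setup}
For $f:\Lam\to\RR$ put
\[
 \delta_if(v)=f(v+e_i)+f(v-e_i)-2f(v),\qquad p_i(v)=\exp\delta_if(v).
\]
We call $f$ a \emph{solution} if
\begin{equation}\label{eq:main}
 p_1(v)+p_2(v)+p_3(v)=1\qquad(v\in\Lam).
\end{equation}
It is a \emph{supersolution at $v$} if the left side is at most $1$ there,
and a \emph{supersolution} if this holds at every vertex.
\end{setup}

The left side of \eqref{eq:main} is convex in $f$ and is unchanged when an
affine function is added. It increases strictly with the value at each
neighbor of $v$. A supersolution has $\delta_if<0$, so it is concave along
every lattice line.

At a given vertex, let $s_k$, $k\in\ZZ/6\ZZ$, be the cross-ratios of the
incident edges in cyclic order.

\begin{theorem}[Cross-ratio coordinates]\label{thm:coordinates}
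A positive function $s$ on the edges is the cross-ratio function of an
entire packing if and only if
\begin{equation}\label{eq:HS}
 s_ks_{k+1}s_{k+2}=s_k+s_{k+2}+s_{k+4}
\end{equation}
at every vertex and for every $k$. The packing is unique up to M\"obius
transformations. It is a Doyle packing if and only if $s$ is constant on
each of the three classes of parallel edges.
\end{theorem}

This is \cite[Lemma~3.1, Proposition~3.2 and Theorem~4.2]{BH}, in the
numbering of the arXiv version; the variable used there is $\mathrm is$.
The equation comes from \cite{HS}. Compare \eqref{eq:HS} for $k$ and $k+2$,
and then divide by its left side. This shows that the system is equivalent
to
\begin{equation}\label{eq:flower}
 s_ks_{k+1}=s_{k+3}s_{k+4}\quad\text{for all }k,\qquad
 \frac1{s_1s_2}+\frac1{s_2s_3}+\frac1{s_3s_4}=1.
\end{equation}

We recall why these relations make the petals wind exactly once. Take the
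central disk to be the lower half-plane. A nonzero vector
$\xi=(x,y)\in\RR^2$ represents the disk of diameter $y^{-2}$ resting on the
real axis at $x/y$, or the half-plane $\operatorname{Im}z\ge x^2$ if $y=0$.
Two such disks have disjoint interiors exactly when
$|\det(\xi,\xi')|\ge1$, with equality for tangency. Successive petals obey
$\det(\xi_k,\xi_{k+1})=1$ and $\xi_{k+1}=s_k\xi_k-\xi_{k-1}$. By
\eqref{eq:HS} and \eqref{eq:flower}, the numbers $\det(\xi_0,\xi_j)$ for
$j=1,\dots,6$ are
\begin{equation}\label{eq:dets}
 1,\quad s_1,\quad s_1s_2-1,\quad s_5,\quad1,\quad0.
\end{equation}
The first five are positive. Hence the vectors reach $\xi_6=-\xi_0$ after
turning through the angle $\pi$, which is one circuit of the central disk.

\begin{proposition}\label{prop:scale}
The formula
\begin{equation}\label{eq:scale}
 \log s_{vw}=f(v)+f(w)-f(a)-f(b),
\end{equation}
where $a,b$ are the vertices opposite $vw$, gives a bijection between
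solutions modulo affine functions and entire packings modulo M\"obius
transformations. If two consecutive edges at $v$ have cross-ratios $s,s'$
and neither is parallel to $e_i$, then
\begin{equation}\label{eq:corner}
 p_i(v)=\frac1{ss'}.
\end{equation}
The disks $D_{v\pm e_i}$ have disjoint interiors if and only if
$p_i(v)\le1/2$.
\end{proposition}

We call $f$ the \emph{scale function} of the packing. It takes the place of
the logarithmic radius, which is not M\"obius invariant.

\begin{proof}
Let $f_k$ be the values of $f$ at the neighbors of $v$. Adding two
consecutive instances of \eqref{eq:scale} gives
\begin{equation}\label{eq:two-edges}
 f_{k-1}+f_{k+2}-2f(v)=-\log(s_ks_{k+1}).
\end{equation}
This is \eqref{eq:corner}. When $s$ is defined by \eqref{eq:scale}, the
first relation in \eqref{eq:flower} is therefore automatic, and the second
is \eqref{eq:main}.

Conversely, suppose that $s$ satisfies \eqref{eq:flower}. Choose $f$
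arbitrarily on one face and continue it across edges by \eqref{eq:scale}.
Around a vertex, the continued values satisfy \eqref{eq:two-edges}. Its
right side has period three in $k$, so $f_k$ has period six. Since the
plane is simply connected, $f$ is well defined. It is unique up to an
affine function. The last assertion follows from the third entry of
\eqref{eq:dets}.
\end{proof}

We also need Schur functions. A \emph{parameter set}
$\omega=(\alpha,\beta,\gamma)$ consists of two nonincreasing summable
sequences of nonnegative numbers and a number $\gamma\ge0$. Define
\[
 \sum_{k\ge0}h_k(\omega)z^k
 =e^{\gamma z}\prod_{j\ge1}\frac{1+\beta_jz}{1-\alpha_jz},
 \qquad
 S_{\lambda/\mu}(\omega)=\det\bigl(h_{\lambda_j-\mu_k-j+k}(\omega)\bigr),
\]
for partitions $\mu\subset\lambda$, with $h_k=0$ for $k<0$. Write
$S_\lambda=S_{\lambda/\varnothing}$. Note that
$h_1=\gamma+\sum_j(\alpha_j+\beta_j)$.

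\begin{theorem}[Schur functions]\label{thm:schur}
The following hold for every parameter set.
\begin{enumerate}[label=(\roman*)]
\item $0\le S_{\lambda/\mu}\le\prod_jh_{\lambda_j-\mu_j}$, and
$S_\lambda>0$ if $\gamma>0$.
\item If the generating function of $\omega$ is the product of those of
$\omega'$ and $\omega''$, then
$S_\lambda(\omega)=\sum_{\mu\subset\lambda}
S_\mu(\omega')S_{\lambda/\mu}(\omega'')$.
\item Exchanging $\alpha$ and $\beta$ has the effect of transposing
$\lambda$.
\item Suppose that all parameters other than $\alpha_1,\dots,\alpha_N$
vanish. If $\lambda$ has more than $N$ rows, then $S_\lambda=0$. Otherwise
$\prod_j\alpha_j^{\lambda_j}\le S_\lambda
\le(\lambda_1+1)^{N^2}\prod_j\alpha_j^{\lambda_j}$.
\end{enumerate}
\end{theorem}

These facts follow from the Jacobi--Trudi, branching, tableau and hook
formulas in \cite[Chapter~I, \S\S3 and~5, with the examples]{Mac}. The
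upper bound in (i) drops the column conditions on a tableau. The upper
bound in (iv) multiplies the largest monomial by a bound for the number of
tableaux. Infinite sequences and the factor
$e^{\gamma z}=\lim_N(1-\gamma z/N)^{-N}$ are reached by passing to limits.

\section{Increments, resistance and lattice rigidity}\label{sec:rigidity}

Let $f$ be the scale function of an entire packing. We derive an equation
for its second increment in one direction and prove a Liouville theorem for
that equation. Put
\[
 W=-\delta_1f>0,\qquad \rho(t)=\log(1-e^{-t})\quad(t>0).
\]
Thus $\rho$ is increasing and $\rho\circ W=\log(1-p_1)$.

Call an edge \emph{horizontal} if it is parallel to $e_1$, and
\emph{slanted} otherwise. Each horizontal edge is the short diagonal of a
rhombus $\rh$. Its left, right, upper and lower vertices are
\[
 l,\qquad r=l+e_1,\qquad a=l-e_3,\qquad b=l-e_2.
\]
For a function $g$, write $\nabla_\rh g=g(r)-g(l)$ and
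$\nabla'_\rh g=g(a)-g(b)$. Every slanted edge is a side of two such rhombi.

\begin{lemma}\label{lem:increment}
There are numbers $\theta_\rh\in[-1/2,1/2]$ such that
\begin{equation}\label{eq:increment}
 \delta_1(\rho\circ W)+\LL W=0,\qquad\text{where}\quad
 \LL g(v)=\tfrac12(\delta_2+\delta_3)g(v)
   +\theta_{\rh_+}\nabla'_{\rh_+}g-\theta_{\rh_-}\nabla'_{\rh_-}g.
\end{equation}
Here $\rh_+$ has left vertex $v$ and $\rh_-$ has right vertex $v$.
\end{lemma}

In particular, $\LL g(v)$ is a combination of the differences $g(z)-g(v)$
along the four slanted edges at $v$. Its coefficients $1/2\pm\theta$ are
nonnegative and have sum $2$.

\begin{proof}
On one rhombus, \eqref{eq:main} and \eqref{eq:corner} give
\begin{equation}\label{eq:rhombus}
 e^{\rho(W(l))}=\frac{s_{la}^{-1}+s_{lb}^{-1}}{s_{lr}},\quad
 e^{\rho(W(r))}=\frac{s_{ra}^{-1}+s_{rb}^{-1}}{s_{lr}},\quad
 s_{la}s_{ra}=e^{W(a)},\quad s_{lb}s_{rb}=e^{W(b)}.
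\end{equation}
Consequently
\[
 \exp\nabla_\rh(\rho\circ W)=s_{la}s_{lb}\,
 \frac{s_{la}e^{-W(a)}+s_{lb}e^{-W(b)}}{s_{la}+s_{lb}}.
\]
The fraction lies between $e^{-W(a)}$ and $e^{-W(b)}$. Hence there is
$\theta_\rh\in[-1/2,1/2]$ for which the first of the identities
\begin{equation}\label{eq:two-sides}
\begin{aligned}
 \log(s_{la}s_{lb})&=\tfrac12\bigl(W(a)+W(b)\bigr)
   +\nabla_\rh(\rho\circ W)+\theta_\rh\nabla'_\rh W,\\
 \log(s_{ra}s_{rb})&=\tfrac12\bigl(W(a)+W(b)\bigr)
   -\nabla_\rh(\rho\circ W)-\theta_\rh\nabla'_\rh W
\end{aligned}
\end{equation}
holds. The second follows because the left sides add up to $W(a)+W(b)$.
Add the first identity on $\rh_+$ to the second on $\rh_-$. The four
slanted cross-ratios at $v$ have product $e^{2W(v)}$ by \eqref{eq:corner},
and we obtain \eqref{eq:increment}.
\end{proof}

\begin{theorem}\label{thm:ray}
Suppose that the packing is not a Doyle packing. For each $i$ there are
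$v\in\Lam$, $e\in\{e_i,-e_i\}$ and $\kappa>0$ such that
\begin{equation}\label{eq:ray}
 1-p_i(v+ke)\le\exp(-\kappa k)\qquad(k\ge0).
\end{equation}
\end{theorem}

No growth condition is assumed. Along this ray, one of the three terms of
\eqref{eq:main} dominates exponentially.

\begin{proof}
By rotation we may take $i=1$. Assume that no ray satisfies
\eqref{eq:ray}. We truncate $W$, bound its horizontal increments, and prove
an energy inequality. A cutoff then shows that the energy is zero.

\emph{Truncation gives a differential inequality.}
Fix $K>0$. Constants $c,C>0$ below depend only on $K$. Put
\[
 w=\min(W,K),\qquad g=K-w,\qquad u=\rho(K)-\rho(w),\qquad C_0=e^K-1.
\]
Both $g$ and $u$ are nonnegative. Moreover $g$ is an increasing function of
$u$, with derivative $e^w-1\le C_0$, and
$w\le e^K(1-e^{-w})=C_0e^{-u}$.

We have $\delta_1(\rho\circ w)+\LL w\le0$. Indeed, at a vertex with
$W\le K$, truncation only lowers neighboring values in
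\eqref{eq:increment}. At any other vertex $w$ has a global maximum. Since
$\LL g=-\LL w\le2w$, it follows that
\begin{equation}\label{eq:sub}
 \delta_1u+\LL g\ge0,\qquad \delta_1u\ge-2C_0e^{-u}.
\end{equation}

\emph{Horizontal increments are small at high levels.}
Let $u_0,u_1,u_2,\dots$ be the values of $u$ along a horizontal ray in
either direction, and suppose that $d=u_1-u_0>0$. We claim that
\begin{equation}\label{eq:escape}
 2C_0e^{-u_1}(1+2/d)>d/2.
\end{equation}
Suppose otherwise. If the first $n$ increments are at least $d/2$, then
\eqref{eq:sub} gives
\[
 u_{n+1}-u_n\ge d-2C_0\sum_{k=1}^ne^{-u_k}
 \ge d-\frac{2C_0e^{-u_1}}{1-e^{-d/2}}\ge\frac d2,
\]
where we used $(1-e^{-x})^{-1}\le1+1/x$. By induction, all increments are
at least $d/2$. At the $k$th vertex, $k\ge1$, we then have $u_k>0$, so
$w=W$ and $1-p_1\le e^{-u_k}\le e^{-(k-1)d/2}$. This is a ray of the
excluded kind, and \eqref{eq:escape} follows.

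It gives $d^2<4C_0e^{-u_1}(d+2)$, and hence $d\le Ce^{-u_1/2}$. For
$M\ge1$ put $u^M=\min(u,M)$. On every rhombus we obtain
\begin{equation}\label{eq:gradient}
 |\nabla_\rh u|\le C,\qquad
 |\nabla_\rh u|\le|\nabla_\rh u^M|+Ce^{-M/2}.
\end{equation}

\emph{Each rhombus contributes positive energy.}
For a function $\psi$ define
\[
 T_\rh(\psi)=\nabla_\rh\psi\,\bigl(\nabla_\rh u+\theta_\rh\nabla'_\rh g\bigr)
 +\frac14\sum_{zz'\text{ a side of }\rh}
   \bigl(\psi(z)-\psi(z')\bigr)\bigl(g(z)-g(z')\bigr).
\]
If $\psi\ge0$ has finite support, summation by parts in the first
inequality of \eqref{eq:sub} gives
\begin{equation}\label{eq:weak}
 \sum_\rh T_\rh(\psi)\le0.
\end{equation}

Let $E_\rh$ be the sum of $(g(z)-g(z'))^2$ over the four sides. With
\[
 x_1=|\nabla_\rh g|,\qquad x_2=|\nabla'_\rh g|,\qquad
 x_3=g(l)+g(r)-g(a)-g(b),
\]
we have $E_\rh=x_1^2+x_2^2+x_3^2$. Since
$\nabla_\rh g\,\nabla_\rh u\ge x_1^2/C_0$ and $|\theta_\rh|\le1/2$,
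\[
 T_\rh(g)\ge\frac{x_1^2}{C_0}+\frac{(x_1-x_2)^2+x_3^2}4\ge2cE_\rh .
\]
The functions $u^M$ and $g$ are both nondecreasing in $u$, so the side
terms of $T_\rh(u^M)$ are nonnegative. Therefore
\[
 T_\rh(u^M)\ge(\nabla_\rh u^M)^2-\tfrac12|\nabla_\rh u^M|\,x_2
 \ge\tfrac12(\nabla_\rh u^M)^2-\tfrac18E_\rh .
\]
Set $\Gamma=g+u^M/M$, so that $0\le\Gamma\le K+1$. For $M\ge1/(8c)$ we have
\begin{equation}\label{eq:coercive}
 T_\rh(\Gamma)\ge cE_\rh+\frac{(\nabla_\rh u^M)^2}{2M}.
\end{equation}

\emph{A cutoff bounds the energy.}
Let $\eta:\Lam\to[0,1]$ have finite support. Put
$h_\rh=|\nabla_\rh\eta|$, and let $k_\rh\ge h_\rh$ be the maximum of
$|\eta-\eta(l)|$ on the rhombus. On that rhombus write
\[
 \eta^2\Gamma=\eta(l)^2\Gamma+\chi .
\]
Then $\chi(l)=0$, $|\chi(r)|\le C(\eta(l)h_\rh+h_\rh^2)$, and
$|\chi|\le C(\eta(l)k_\rh+k_\rh^2)$ at all four vertices. By
\eqref{eq:gradient} and $E_\rh\le4K^2$,
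\begin{align*}
 |T_\rh(\chi)|
 &\le C\Bigl(\eta(l)h_\rh|\nabla_\rh u^M|+e^{-M/2}h_\rh
       +\eta(l)k_\rh\sqrt{E_\rh}+k_\rh^2\Bigr)\\
 &\le\eta(l)^2\Bigl(\frac c2E_\rh+\frac{(\nabla_\rh u^M)^2}{2M}\Bigr)
       +C\bigl(Mh_\rh^2+k_\rh^2+e^{-M/2}h_\rh\bigr).
\end{align*}
Use $\psi=\eta^2\Gamma$ in \eqref{eq:weak} and apply \eqref{eq:coercive}.
We get
\begin{equation}\label{eq:energy}
 \sum_\rh\eta(l)^2E_\rh
 \le C\sum_\rh\bigl(Mh_\rh^2+k_\rh^2+e^{-M/2}h_\rh\bigr).
\end{equation}

\emph{Lattice resistance absorbs the logarithmic height.}
For $N\ge1$ and $0<\zeta\le1$, set
\[
 \|v\|=\max(\zeta|\operatorname{Re}v|,|\operatorname{Im}v|),\qquad
 \eta(v)=\max\Bigl(0,\,1-\frac{\log(1+\|v\|)}N\Bigr).
\]
Then
\[
 h_\rh\le\frac{2\zeta}{N(1+\|l\|)},\qquad
 k_\rh\le\frac2{N(1+\|l\|)},
\]
and both vanish when $\|l\|>e^N$. For $t\ge1$, at most $Ct^2/\zeta$ lattice
points have $\|v\|\le t$. Summing over dyadic shells bounds the right side
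of \eqref{eq:energy} by
\[
 C\Bigl(\frac{M\zeta}N+\frac1{\zeta N}+e^{N-M/2}\Bigr).
\]
Choose $M=4N$ and $\zeta=N^{-1/2}$. As $N\to\infty$, this bound tends to
zero and $\eta\to1$ pointwise. Hence every $E_\rh$ vanishes. The slanted
edges connect $\Lam$, so $\min(W,K)$ is constant. Since $K$ was arbitrary,
$W$ is constant.

\emph{A constant increment gives a Doyle packing.}
By \eqref{eq:rhombus} and \eqref{eq:two-sides}, the cross-ratios of any two
nonparallel slanted edges with a common vertex now have product $e^W$.
Thus $s$ is constant on each of the two slanted classes. The first identity
in \eqref{eq:rhombus} makes it constant on the horizontal class.
Theorem~\ref{thm:coordinates} gives a Doyle packing, contrary to the
hypothesis.
\end{proof}

\section{Quadrant models from Schur functions}\label{sec:quadrant}

In this section $(X,Y)$ denotes the vertex $Xe_1+Ye_2$, so that
$e_3=(-1,-1)$. We work on the quadrant $X,Y\ge0$, whose \emph{interior} is
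$X,Y\ge1$. Rectangular Schur functions will give lower bounds for
supersolutions and, after a bounded correction, supersolutions themselves.

For a parameter set $\omega$, let $R(X,Y)=S_\lambda(\omega)$, where
$\lambda$ has $Y$ rows of length $X$. Thus $R=1$ on the axes and
$R(1,1)=h_1$. We also put $R(X,-1)=R(-1,Y)=0$ for $X,Y\ge0$.

\begin{lemma}\label{lem:rectangles}
At every point of the quadrant other than the origin,
\begin{equation}\label{eq:Q}
 R(X,Y)^2=R(X+1,Y)R(X-1,Y)+R(X,Y+1)R(X,Y-1).
\end{equation}
Moreover,
\begin{equation}\label{eq:rates}
 \lim_{X\to\infty}R(X,Y)^{1/X}=\alpha_1\cdots\alpha_Y,\qquad
 \lim_{Y\to\infty}R(X,Y)^{1/Y}=\beta_1\cdots\beta_X .
\end{equation}
\end{lemma}

Both statements are classical properties of Toeplitz minors; see
\cite{Ri} for a recent account of their relation to the Edrei--Thoma
parameters. We include the short argument.

\begin{proof}
On the axes \eqref{eq:Q} is immediate. In the interior it is the
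Desnanot--Jacobi identity for the matrix $(h_{X-j+k})_{1\le j,k\le Y+1}$.

Fix $Y\ge1$. Split $\omega$ into $\omega'=(\alpha_1,\dots,\alpha_Y)$ and
the remaining parameters $\omega''$. The term $\mu=\lambda$ in
Theorem~\ref{thm:schur}(ii) gives $R(X,Y)\ge(\alpha_1\cdots\alpha_Y)^X$.
For $a>\alpha_{Y+1}$, Cauchy's estimate gives $h_k(\omega'')\le Ca^k$. The
sum has at most $(X+1)^Y$ terms, so parts (i) and (iv) yield
\[
 R(X,Y)\le C^Y(X+1)^{Y^2+Y}\prod_{j=1}^Y\max(\alpha_j,a)^X .
\]
Take $X$th roots, let $X\to\infty$, and then let $a\downarrow\alpha_{Y+1}$.
This proves the first limit. The second follows from part (iii).
\end{proof}

\begin{lemma}\label{lem:comparison}
Let $F$ be a real function on the quadrant with
$e^{\delta_1F}+e^{\delta_2F}\le1$ in the interior and $F\ge0$ on the axes.
Suppose that $F\ge\log R-o(X+Y)$ as $X+Y\to\infty$. Then $F\ge\log R$ on
the whole quadrant.
\end{lemma}

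The value $\log R=-\infty$ is allowed. We will use this case with finite
parameter sets.

\begin{proof}
Fix $\varepsilon>0$ and put $F_\varepsilon=F+\varepsilon(X+Y)$. The
function $F_\varepsilon-\log R$ tends to $+\infty$, so it attains its
minimum $m$. Suppose that $m<0$, and choose a minimum point with the least
$X$. This point is interior. We have $R\le e^{F_\varepsilon-m}$ everywhere,
with equality at the point and strict inequality at its neighbor
$(X-1,Y)$. Then \eqref{eq:Q} gives $1<e^{\delta_1F}+e^{\delta_2F}$, a
contradiction. Now let $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{prop:correction}
Suppose that $\gamma>0$ and $h_1\le1/2$. There is a function $G$ on the
quadrant, with values in $[1/2,1]$, such that $\log(RG)$ is a supersolution
at every interior point. Also, for $X,Y\ge0$,
\begin{equation}\label{eq:diagonal}
 \Delta(X,Y):=\frac{R(X,Y)R(X+1,Y+1)}{R(X+1,Y)R(X,Y+1)}\le h_1 .
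\end{equation}
\end{proposition}

The factor $G$ lowers the first two terms of \eqref{eq:main} by enough to
make room for the third. Being bounded, it preserves the rates
\eqref{eq:rates}.

\begin{proof}
We construct a bounded stream function from $R$ and compute its effect on
the three terms. All values of $R$ on the quadrant are positive.

\emph{A bounded stream function.}
For $X,Y\ge0$ put
\[
 x(X,Y)=\frac{R(X+1,Y+1)R(X,Y-1)}{R(X,Y)R(X+1,Y)},\qquad
 y(X,Y)=\frac{R(X+1,Y+1)R(X-1,Y)}{R(X,Y)R(X,Y+1)}.
\]
Equation \eqref{eq:Q} at $(X,Y)$ and at $(X+1,Y+1)$ gives, respectively,
\begin{equation}\label{eq:closed}
 x(X,Y)+y(X,Y)=\Delta(X,Y),\qquad x(X,Y+1)+y(X+1,Y)=\Delta(X,Y).
\end{equation}
The first identity holds except at the origin, and the second holds
everywhere. So the discrete form $-x\,\mathrm dX+y\,\mathrm dY$ is closed
on every coordinate square except the one at the origin. The union of these
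squares is simply connected. On the quadrant without the origin there is
therefore a function $\Psi$ with $\Psi(1,0)=0$ and
\[
 \Psi(X+1,Y)-\Psi(X,Y)=-x(X,Y),\qquad \Psi(X,Y+1)-\Psi(X,Y)=y(X,Y).
\]

Since $x(X,0)=y(0,Y)=0$, this function is constant on each positive
half-axis. Its values there are $0$ and $\Psi(0,1)=\Delta(0,0)=h_1$. It is
nonincreasing in $X$ and nondecreasing in $Y$, so $0\le\Psi\le h_1$. By
\eqref{eq:closed}, $\Delta(X,Y)=\Psi(X,Y+1)-\Psi(X+1,Y)$, which proves
\eqref{eq:diagonal}. Set $\Psi(0,0)=0$ and $G=\Psi+1/2$.

\emph{The correction accounts for the third term.}
Fix an interior point, and let $q_j=\exp\delta_j\log R$ there. Then
$q_1+q_2=1$. Put $x_+=x(X,Y)$, $x_-=x(X-1,Y)$, $y_+=y(X,Y)$ and
$y_-=y(X,Y-1)$. Substitution of the definitions gives
\[
 q_1x_+=q_2y_+,\qquad q_1x_-=q_2y_-,\qquad
 q_1x_+x_-=q_2q_3,\qquad q_2y_+y_-=q_1q_3 .
\]
Writing $G$ for $G(X,Y)$, the first two terms of \eqref{eq:main} for
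$\log(RG)$ therefore have sum
\[
 \frac{q_1(G-x_+)(G+x_-)+q_2(G+y_+)(G-y_-)}{G^2}=1-\frac{q_3}{G^2}.
\]
The third term is $q_3\,G(X+1,Y+1)\,G(X-1,Y-1)/G^2\le q_3/G^2$.
\end{proof}

\section{Terminal slopes of an entire packing}\label{sec:slopes}

We now compare a scale function with the quadrant models. For a
supersolution $f$, a vertex $v$ and a unit lattice vector $e$, define the
\emph{terminal slope}
\[
 \sigma(v,e)=\lim_{k\to\infty}\frac{f(v+ke)}k\in[-\infty,\infty).
\]
By concavity the limit exists, depends only on the oriented line, and
satisfies
\begin{equation}\label{eq:slope}
 f(v+e)-f(v)\ge\sigma(v,e).
\end{equation}
Call $e$ a \emph{finite direction} if $\sigma(v,e)$ is finite for some $v$.
Write $\varphi_i(n)$ for the slope of $\ell_i(n)$ in the direction $e_i$.

\begin{lemma}\label{lem:means}
Let $f$ be a scale function for which $e_i$ is a finite direction. The set
$J$ on which $\varphi_i$ is finite is an interval. All the limits $t_i(n)$
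exist, and they are nonincreasing in $n$. If $n\in J$ or $n+1\in J$, then
\[
 t_i(n)=\exp\bigl(\varphi_i(n+1)-\varphi_i(n)\bigr).
\]
For the remaining $n$, we have $t_i(n)=0$ above $J$ and $t_i(n)=\infty$
below $J$.
\end{lemma}

Thus $t_i$ and $\varphi_i$ carry the same information, up to an additive
constant in $\varphi_i$.

\begin{proof}
The functions $F_m(n)=f(ne_{i+1}+me_i)/m$ are concave in $n$ and converge
to $\varphi_i$. Hence $J$ is an interval. By \eqref{eq:scale}, the product
in \eqref{eq:mean} telescopes:
\[
 \frac1m\sum_{k=0}^{m-1}\log s_i(n,k)=F_m(n+1)-F_m(n)+O(1/m).
\]
If $n$ or $n+1$ lies in $J$, the right side has the stated limit. This
limit is $-\infty$ at $n=\max J$ and $+\infty$ at $n=\min J-1$, when these
endpoints exist. Since $F_m(n+1)-F_m(n)$ is nonincreasing in $n$, the other
assertions follow.
\end{proof}

\begin{proposition}\label{prop:necessary}
Let $f$ be the scale function of an entire packing which is not a Doyle
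packing. Its set of finite directions is $\{e_1,e_2,e_3\}$ or
$\{-e_1,-e_2,-e_3\}$. In the first case $t_1,t_2,t_3$ are admissible.
\end{proposition}

The two cases are exchanged by the relabeling $v\mapsto-v$, which preserves
orientation.

\begin{proof}
One comparison inequality gives both assertions.

\emph{Two finite directions bound a sum of rates.}
Let $e,e'$ be nonparallel finite directions. Choose a line of finite slope
in each direction, and let $o\in\Lam$ be their common point. For $X,Y\ge0$
put
\[
 F(X,Y)=f(o+Xe+Ye')-f(o)-X\sigma(o,e)-Y\sigma(o,e').
\]
By \eqref{eq:slope}, $F\ge0$ on the axes. Its second differences in $X$ and
$Y$ are two of the $\delta_if$, so their exponentials have sum at most $1$.
Suppose that $\alpha_1\ge\dots\ge\alpha_N>0$ satisfy
\begin{equation}\label{eq:test}
 \log(\alpha_1\cdots\alpha_Y)\le\sigma(o+Ye',e)-\sigma(o,e)
 \qquad(1\le Y\le N).
\end{equation}
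The right side is $\lim_{X\to\infty}F(X,Y)/X$. Let $R$ belong to the
parameter set consisting of these $N$ numbers. Then $R(X,Y)=0$ for $X\ge1$
and $Y>N$. On the other rows, \eqref{eq:rates} gives $F\ge\log R-o(X)$.
Lemma~\ref{lem:comparison} applies, and at $(1,1)$ it yields
\begin{equation}\label{eq:flux}
 \alpha_1+\dots+\alpha_N\le\exp F(1,1).
\end{equation}
The right side does not depend on $N$.

\emph{Finite directions cannot meet at angle $\pi/3$.}
At that angle $e-e'$ is a unit lattice vector. Then $F$ is concave on each
segment $X+Y=\mathrm{const}$ and nonnegative at its endpoints. So $F\ge0$,
and \eqref{eq:test} holds with all $\alpha_j=1$, for every $N$. This
contradicts \eqref{eq:flux}.

On the ray given by Theorem~\ref{thm:ray}, the numbers
$\delta_if=\log p_i$ are summable, so the terminal slope is finite. Hence
each pair $\{e_i,-e_i\}$ contains a finite direction. A set of at least
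three of the six directions, no two of them adjacent, is one of the two
stated triples.

\emph{The mean cross-ratios are summable.}
Suppose that $e_1,e_2,e_3$ are finite directions, and choose $n$ with
$\varphi_i(n)$ finite. Take $e=e_i$, $e'=e_{i+1}$ and $o\in\ell_i(n)$. By
Lemma~\ref{lem:means}, condition \eqref{eq:test} holds with
$\alpha_j=t_i(n+j-1)$ as long as these numbers are positive. Thus
\eqref{eq:flux} gives $\sum_{k\ge n}t_i(k)<\infty$. Next take $e'=e_{i+2}$.
Then $o+Ye'\in\ell_i(n-Y)$, and we may use $\alpha_j=1/t_i(n-j)$. This
gives $\sum_{k<n}1/t_i(k)<\infty$.
\end{proof}

\section{Barriers and an extremal supersolution}\label{sec:existence}

Fix three admissible sequences $t_1,t_2,t_3$. We build a model function
with the corresponding slopes, turn it into a supersolution near infinity,
and then find a solution with the same asymptotics.

\begin{setup}\label{setup:model}
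The set $J_i=\{n:t_i(n-1)>0,\ t_i(n)<\infty\}$ is a nonempty interval.
Choose a real function $\phi_i$ on $J_i$ with
$\phi_i(n+1)-\phi_i(n)=\log t_i(n)$, and extend it by $-\infty$. This
function is concave. Choose $m_i\le n_i$ in $J_i$ so that
\begin{equation}\label{eq:cuts}
 \sum_{k\ge n_i}t_i(k)\le\frac18,\qquad
 \sum_{k<m_i}\frac1{t_i(k)}\le\frac18,\qquad
 t_i(n-1)>t_i(n)\quad\text{for }n\in\{m_i,n_i\}.
\end{equation}
If $J_i$ is bounded above, $n_i=\max J_i$ will do. Otherwise $t_i$ is
positive and tends to zero, so it decreases strictly at arbitrarily large
indices. The choice of $m_i$ is symmetric.

Let $R_i$ be the function of Section~\ref{sec:quadrant} with parameters
\[
 \alpha_j=t_i(n_i+j-1),\qquad \beta_j=\frac1{t_{i+1}(m_{i+1}-j)},\qquad
 \gamma=\frac14 .
\]
Here $h_1\le1/2$, so Proposition~\ref{prop:correction} supplies a factor
$G_i$. Let $o_i$ be the common point of $\ell_i(n_i)$ and
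$\ell_{i+1}(m_{i+1})$, and put
\[
 z_i(X,Y)=o_i+Xe_i+Ye_{i+1},\qquad
 A_i(X,Y)=X\phi_i(n_i)+Y\phi_{i+1}(m_{i+1})+\log R_i(X,Y).
\]
For a large integer $k_0$, define quadrants and half-strips by
\[
 Q_i=\{z_i(X,Y):X,Y\ge1\},\qquad
 \Sigma_i=\{ne_{i+1}+ke_i:m_i\le n\le n_i,\ k\ge k_0\}.
\]
\end{setup}

These six sets are disjoint and cover all but finitely many vertices. To
see this, define $\nu_i(v)$ by $v\in\ell_i(\nu_i(v))$. Then
$\nu_1+\nu_2+\nu_3=0$, and
\[
 Q_i=\{\nu_i>n_i,\ \nu_{i+1}<m_{i+1}\}.
\]
So the quadrants are disjoint. A step by $e_i$ lowers $\nu_{i+1}$ and
raises $\nu_{i+2}$. Hence the strip $m_i\le\nu_i\le n_i$ avoids all three
quadrants far out in the direction $e_i$, and lies in $Q_{i+1}$ far out in
the direction $-e_i$. A distant vertex outside the three strips has some
coordinate above its interval and some coordinate below its interval. It
therefore belongs to a quadrant.

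Define $A,H:\Lam\to\RR$ by
\[
 A=A_i(X,Y),\quad H=X+Y\quad\text{on }Q_i,\qquad\quad
 A=k\phi_i(n),\quad H=k\quad\text{on }\Sigma_i,
\]
and by $A=0$, $H=1$ elsewhere. The function $H$ is comparable to $1+|v|$.
The point $z_i(X,Y)$ lies on $\ell_i(n_i+Y)$ and on
$\ell_{i+1}(m_{i+1}-X)$. Thus \eqref{eq:rates} gives, for every $n\in\ZZ$
and $v\in\ell_i(n)$,
\begin{equation}\label{eq:model-slopes}
 \lim_{k\to\infty}\frac{A(v+ke_i)}k=\phi_i(n),\qquad
 \lim_{k\to\infty}\frac{H(v+ke_i)}k=1 .
\end{equation}

\begin{proposition}\label{prop:barrier}
For every $c\in\RR$ there is a function $B_c=A+cH+o(H)$ on $\Lam$ which is
a supersolution outside a finite set.
\end{proposition}

The exceptional set may depend on $c$. Changing $c$ changes all slopes in
\eqref{eq:model-slopes} by the same amount.

\begin{proof}
Put
\[
 B_c=A+cH+
 \begin{cases}
  \log G_i(X,Y)&\text{on }Q_i,\\
  2(n-m_i)(n_i-n)\log k-k^{-1}-C&\text{on }\Sigma_i,\\
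  0&\text{elsewhere},
 \end{cases}
\]
where $C$ is a large constant. We check distant vertices of each kind.

\emph{The quadrants.}
By Proposition~\ref{prop:correction}, the function
$A_i+c(X+Y)+\log G_i$ on the closed quadrant is a supersolution in its
interior. Far from $o_i$, the two axes are boundary rows of $\Sigma_i$ and
$\Sigma_{i+1}$. On these rows the coefficient of $\log k$ vanishes, and
$B_c+C$ differs from the quadrant function by a bounded amount. For large
$C$, the values of $B_c$ on the axes are therefore the smaller ones.
Lowering neighboring values preserves the supersolution inequality.

\emph{The half-strips.}
At $ne_{i+1}+ke_i\in\Sigma_i$, with $k$ large, concavity of the logarithm
gives $\delta_iB_c\le-2k^{-3}$. Let $j\ne i$. If $m_i<n<n_i$, then
\[
 \delta_jB_c=k\bigl(\phi_i(n+1)+\phi_i(n-1)-2\phi_i(n)\bigr)-4\log k+O(1)
 \le-4\log k+O(1).
\]
If $n\in\{m_i,n_i\}$, then \eqref{eq:model-slopes} and \eqref{eq:cuts} give
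\[
 \lim_{k\to\infty}\frac{\delta_jB_c}k
 =\phi_i(n+1)+\phi_i(n-1)-2\phi_i(n)\in[-\infty,0).
\]
In either case the left side of \eqref{eq:main} is at most
$\exp(-2k^{-3})+O(k^{-4})$, which is less than $1$ for large $k$.
\end{proof}

\begin{theorem}\label{thm:existence}
There are $c_*\in\RR$ and a solution $f$ such that $f=A+c_*H+o(H)$.
\end{theorem}

The number $c_*$ will be the largest coefficient of $H$ compatible with a
supersolution on the whole lattice.

\begin{proof}
For a supersolution $f$ put
\[
 c(f)=\liminf_{|v|\to\infty}\frac{f(v)-A(v)}{H(v)},
\]
and let $c_*$ be the supremum of these numbers. We show that $c_*$ is
finite and attained, and that a strict inequality at any vertex would allow
us to increase it.

\emph{The supremum is greater than $-\infty$.}
The function $b(v)=\sqrt{1+|v|^2}$ has $\delta_ib>0$ everywhere.
Subtracting a large multiple of $b$ from $B_0$ produces the supersolution
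inequality on the finite exceptional set and preserves it elsewhere. Since
$b=O(H)$, the resulting supersolution has finite $c(f)$.

\emph{The condition at infinity gives pointwise bounds.}
Let $f$ be a supersolution with $c(f)\ge c$, where $c$ is real. By
\eqref{eq:slope} and \eqref{eq:model-slopes},
\begin{equation}\label{eq:lower-strip}
 f(v+e_i)-f(v)\ge\phi_i(n)+c\qquad(v\in\ell_i(n),\ m_i\le n\le n_i).
\end{equation}
Hence the function
\[
 f(z_i(X,Y))-f(o_i)-X\bigl(\phi_i(n_i)+c\bigr)
 -Y\bigl(\phi_{i+1}(m_{i+1})+c\bigr)
\]
is nonnegative on the axes. It is at least $\log R_i-o(X+Y)$ because
$c(f)\ge c$. Lemma~\ref{lem:comparison} gives
\begin{equation}\label{eq:lower-quadrant}
 f(z_i(X,Y))\ge f(o_i)+A_i(X,Y)+c(X+Y)\qquad(X,Y\ge0).
\end{equation}
Conversely, \eqref{eq:lower-strip} and \eqref{eq:lower-quadrant} imply that
$f-A-cH$ is bounded below, and so that $c(f)\ge c$.

\emph{The supremum is finite and attained.}
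Choose real numbers $c_j\uparrow c_*$ and supersolutions $f_j$ with
$c(f_j)\ge c_j$. Normalize them by $\min_if_j(o_i)=0$. After passing to a
subsequence, the minimum occurs at one fixed corner.

Consider the set of vertices $v$ at which $\inf_jf_j(v)>-\infty$. It
contains the quadrants, by \eqref{eq:lower-quadrant}. By concavity it
contains each vertex lying between two of its points on a lattice line. A
distant vertex of $\Sigma_i$ lies between points of $Q_i$ and $Q_{i-1}$ on
a line parallel to $e_{i+1}$. So the set has finite complement, and hence
it is all of $\Lam$. The inequality $f_j(v+e)\le2f_j(v)-f_j(v-e)$ now
carries an upper bound from the fixed corner to every vertex.

A diagonal subsequence converges pointwise to a supersolution $f$. It
satisfies \eqref{eq:lower-strip} and \eqref{eq:lower-quadrant} for every
real $c<c_*$. The first inequality shows that $c_*<\infty$, and the two
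together give $c(f)=c_*$.

\emph{A barrier fixes the asymptotics.}
Choose $C$ so large that $B_{c_*}+C\ge f$ on the exceptional set of
$B_{c_*}$. At each vertex, $\min(f,B_{c_*}+C)$ agrees with one of the two
functions which is a supersolution there, and it is no larger than that
function at the neighbors. So the minimum is a supersolution. Replacing $f$
by it, we have
\[
 f=A+c_*H+o(H).
\]

\emph{The extremal supersolution is a solution.}
Suppose that the supersolution inequality for $f$ is strict at some vertex.
Lower the value there by a small amount. The inequality stays strict at
that vertex, becomes strict at its six neighbors, and is unchanged
elsewhere. Repeating this finitely many times, we obtain a supersolution
$\widetilde f$ which agrees with $f$ outside a finite set and is strict on
the exceptional set $Z$ of $B_{c_*+1}$. Put
\[
 f_\varepsilon=(1-\varepsilon)\widetilde f+\varepsilon B_{c_*+1},
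 \qquad 0<\varepsilon<1 .
\]
By convexity, $f_\varepsilon$ is a supersolution outside $Z$. By continuity
it is a supersolution on the finite set $Z$ when $\varepsilon$ is small.
But $c(f_\varepsilon)=c_*+\varepsilon$, contrary to the definition of
$c_*$. Hence $f$ satisfies \eqref{eq:main} at every vertex.
\end{proof}

\section{Proof of the main results}\label{sec:main}

It remains to translate the preceding statements about scale functions into
statements about packings.

\begin{proof}[Proof of Theorem~\ref{thm:intro-main}]
Let $t_1,t_2,t_3$ be admissible, and let $f$ be the solution given by
Theorem~\ref{thm:existence}. By Proposition~\ref{prop:scale} it is the
scale function of an entire packing. Equation \eqref{eq:model-slopes} shows
that its terminal slopes are $\varphi_i=\phi_i+c_*$. By
Lemma~\ref{lem:means} and the definition of $\phi_i$, its mean cross-ratios
are the given sequences. The mean cross-ratios of a Doyle packing are
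independent of $n$, and a constant sequence is not admissible. So this
packing is not a Doyle packing.

Conversely, take an entire packing which is not a Doyle packing. By
Proposition~\ref{prop:necessary}, its finite directions are $e_1,e_2,e_3$
after the relabeling $v\mapsto-v$ if necessary. Its mean cross-ratios then
exist by Lemma~\ref{lem:means}, and the same proposition shows that they
are admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
We show that the ray of Theorem~\ref{thm:ray} violates both conditions, and
then choose geometric sequences to obtain the examples.

\emph{Rigidity.}
Take $i=1$, and suppose that the packing is not a Doyle packing. Let
$v+ke$, $k\ge0$, be a ray satisfying \eqref{eq:ray}. Along it $p_1\to1$, so
condition (ii) fails by the last assertion of Proposition~\ref{prop:scale}.

Let $s_k$ be the cross-ratio of the edge from $v+ke$ to $v+(k+1)e$. The
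slope $\sigma(v,e)$ is finite. Hence \eqref{eq:scale} gives the existence
of
\begin{equation}\label{eq:edge-rate}
 \lim_{k\to\infty}\frac{\log s_k}k
 =2\sigma(v,e)-\sigma(v+e_2,e)-\sigma(v-e_2,e)\in(-\infty,\infty].
\end{equation}
At the vertex $v+ke$, three applications of \eqref{eq:corner} give
\[
 s_{k-1}s_k=\frac{p_1}{p_2p_3}\ge\frac{p_1}{(1-p_1)^2}
 \ge p_1\exp(2\kappa k).
\]
The limit in \eqref{eq:edge-rate} is therefore at least $\kappa>0$, and
condition (i) fails.

\emph{Every positive rate allows other packings.}
Given $\varepsilon>0$, apply Theorem~\ref{thm:existence} to the admissible
sequences $t_i(n)=\exp(-\varepsilon n)$. We have seen that the resulting
packing is not a Doyle packing. On a ray of $\ell_i(n)$ with direction
$e_i$, the computation \eqref{eq:edge-rate} gives
\[
 \lim_{k\to\infty}\frac{\log s_k}k=\log\frac{t_i(n-1)}{t_i(n)}=\varepsilon .
\]
Every other lattice ray has direction $-e_{i+2}=e_i+e_{i+1}$ for some $i$.
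It eventually runs along a diagonal of $Q_i$. On its $k$th edge, from
$z_i(X,Y)$ to $z_i(X+1,Y+1)$, the expansion $f=A+c_*H+o(H)$ and
\eqref{eq:scale} give
\[
 \log s_k=\log\frac{R_i(X,Y)R_i(X+1,Y+1)}{R_i(X+1,Y)R_i(X,Y+1)}+o(k).
\]
The fraction is at most $1/2$ by \eqref{eq:diagonal}. Thus
$\limsup_kk^{-1}\log s_k\le0$ on these rays, and the bound $\varepsilon$
holds on every lattice ray.
\end{proof}

\end{document}
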